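\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\sA{\mathcal A}
\def\m{\mathfrak m}
\def\eps{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Unique decomposition of toric manifolds]{Unique decomposition of toric manifolds up to homotopy}
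\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57S12, 55P15; secondary: 14M25, 13F55, 57R19}

\begin{abstract}
Masuda asked whether the decomposition of a toric manifold into a product of indecomposable toric manifolds is unique up to diffeomorphism. Hatanaka proved that it is when the factors have complex dimension at most~$2$.

We solve the homotopy version of this problem in all dimensions. Every homotopy direct factor of a toric manifold is homotopy equivalent to an invariant submanifold, the indecomposable factors are unique, and any connected finite complex can be cancelled from a product with a toric manifold. The main step is to show that each tensor factor of the integral cohomology ring restricts isomorphically onto the cohomology of an invariant submanifold.

In the smooth category we prove uniqueness when each factor has dimension at most~$3$, has Picard number at most~$2$, or is a Bott manifold. For arbitrary factors we obtain uniqueness only up to finite ambiguity, so the smooth problem remains open in general.
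\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Does a product of closed manifolds remember its factors? In general it does not, even up to homotopy. Hilton and Roitberg~\cite{hi-ro} found closed simply connected manifolds $M$ and $M'$ of different homotopy types for which $M\times S^3$ and $M'\times S^3$ are diffeomorphic. Positive results, such as those of Wilkerson~\cite{wilk}, usually require localisation at a prime.

We study this question for \emph{toric manifolds}, that is, smooth complete complex toric varieties. Masuda~\cite{masu} asked whether their decomposition into indecomposable toric factors is unique in the smooth category. Hatanaka~\cite{hata} observed that the decomposition as an algebraic variety is unique. This does not answer the question, since a variety which is not a product may well be diffeomorphic to one. She also proved smooth uniqueness for factors of complex dimension at most~$2$, using the classification of toric surfaces. No such classification is available in higher dimensions. Moreover, Fu, Gong, Ivanov and Li~\cite{f-g-i-l} showed recently that the cohomology ring does not determine the homotopy type of a toric manifold in dimensions $\ge4$. So it is not enough to know the cohomology rings of the factors.

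Our first result (Theorem~\ref{faces}) describes all tensor decompositions $H^*(X;\Z)=R_1\otimes R_2$ for a toric manifold~$X$. The simplicial complex of the fan is then a join, and each $R_a$ restricts isomorphically onto the cohomology of an invariant submanifold. The case when $H^*(X;\Z)$ is the cohomology ring of a product of projective spaces was treated by Choi, Masuda and Suh~\cite{c-m-s} and by Choi, Panov and Suh~\cite{c-p-s}. We make no assumption on the rings~$R_a$, and $X$ need not be projective.

This leads to a complete answer in the homotopy category. A homotopy direct factor of a toric manifold is again toric, and the indecomposable factors are unique (Theorem~\ref{unique}). Furthermore, $X\times Z\simeq X'\times Z$ implies $X\simeq X'$ for toric $X$, $X'$ and any connected finite complex~$Z$ (Theorem~\ref{cancel}).

We do not settle the smooth problem in full. We show that a toric manifold has only finitely many smooth decompositions (Theorem~\ref{finite}). We also extend Hatanaka's theorem to factors of dimension~$3$, factors of Picard number at most~$2$, and Bott manifolds (Theorem~\ref{smooth}). In particular, Masuda's question has an affirmative answer for all toric manifolds of dimension at most~$4$ and for all those of Picard number at most~$3$.

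The difficulty in the first result is that the classes of invariant divisors need not lie in $R_1$ or~$R_2$. We therefore sort the relations between these classes instead. They are elements of the $\Tor$-algebra of the face ring, where two relations with a common divisor annihilate each other. The passage to the $\Tor$-algebra comes from~\cite{c-p-s}, and annihilators in this algebra were used to prove rigidity theorems by Fan, Ma and Wang~\cite{f-m-w} and by Buchstaber, Erokhovets, Masuda, Panov and Park~\cite{bempp}. Relations which share no divisor with any other need a separate argument, based on the fact that $s^k-t^k$ is not a product of real linear forms for $k\ge3$.

\section{Preliminaries}
Cohomology has integer coefficients, and dimensions of toric manifolds are complex. All spaces have the homotopy type of CW complexes. The facts in the first two subsections can be found in~\cite{bu-pa} and~\cite{fult}.

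\subsection{Toric manifolds}
Let $X$ be a toric manifold of dimension~$n$, and let $v_1,\ldots,v_m\in\Z^n$ be the primitive generators of the rays of its fan. The subsets of $[m]=\{1,\ldots,m\}$ which span cones form a simplicial complex $\sK=\sK_X$. Each maximal simplex gives a basis of~$\Z^n$. Each simplex with $n-1$ vertices lies in exactly two maximal simplices, called \emph{adjacent}, and their cones lie on opposite sides of the common wall. Any two maximal simplices are joined by a chain of adjacent ones.

A \emph{missing face} is a minimal subset of $[m]$ not belonging to~$\sK$. No vertex lies in all maximal simplices, so every vertex lies in a missing face. We call a missing face \emph{isolated} if it is disjoint from all the others. The complex $\sK$ is \emph{flag} if all missing faces have two elements.

Let $D_i\in H^2(X)$ be the class of the $i$th invariant divisor. We identify $H_2(X)$ with the lattice of relations $\sum\beta_iv_i=0$, so that $D_i(\beta)=\beta_i$. Elements of $S=\Sym H^2(X)$ are polynomial functions on $H_2(X)$. The \emph{degree} of such an element is its degree as a polynomial, which is half the cohomological degree.

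\begin{theorem}[Danilov--Jurkiewicz]
The manifold $X$ is simply connected, its cohomology is torsion-free, and $H^*(X)=S/I$, where the ideal $I$ is generated by the products
\[
  g_P=\prod_{i\in P}D_i
\]
over all missing faces $P$ of~$\sK$.
\end{theorem}

A simplex $\sigma\in\sK$ defines an invariant submanifold $V(\sigma)$, dual to $\prod_{i\in\sigma}D_i$. It is a toric manifold whose complex is the link of~$\sigma$. The tangent bundle of a toric manifold is stably a sum of complex line bundles. Hence the stable class of its pullback along a map depends only on the induced map of~$H^2$.

\subsection{The $\Tor$-algebra}
Let $\m\subset S$ be the ideal of elements without constant term. Put
\[
  M=I/\m I=\Tor_1^S(H^*(X),\Z),
\]
and let $e_P\in M$ be the class of~$g_P$.

\begin{proposition}\label{tor}
The classes $e_P$ form a basis of the abelian group~$M$. If $P\cap Q\ne\varnothing$, then $e_Pe_Q=0$ in the algebra $\Tor^S(H^*(X),\Z)$.
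\end{proposition}
\begin{proof}
The ring $H^*(X)$ is the quotient of the face ring $\Z[\sK]$ by a linear regular sequence. So the map $x_i\mapsto D_i$ induces an isomorphism of algebras
\[
  \Tor^{\Z[x_1,\ldots,x_m]}(\Z[\sK],\Z)\cong\Tor^S(H^*(X),\Z),
\]
see~\cite[Lemma~A.3.5]{bu-pa}. On the left, $\Tor_1$ has a basis given by the minimal monomial generators of the Stanley--Reisner ideal. The left hand side is $\Z^m$-graded and vanishes outside square-free multidegrees~\cite[\S3.2]{bu-pa}. The multidegree of $e_Pe_Q$ is not square-free if $P$ meets~$Q$.
\end{proof}

\subsection{Splittings of graded rings}
We call a commutative graded ring $R=\bigoplus_{k\ge0}R^{2k}$ \emph{standard} if $R^0=\Z$, the ring is generated by $R^2$, and its additive group is free of finite rank.

\begin{definition}
A \emph{splitting} of a standard ring $R$ is a decomposition $R^2=W_1\oplus W_2$ for which the product map $R_1\otimes R_2\to R$ is an isomorphism, where $R_a$ is the subring generated by~$W_a$. It is \emph{nontrivial} if both summands are nonzero.
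\end{definition}

The next lemma is in the spirit of the known cancellation results for Artinian algebras in characteristic zero, see~\cite{hors}. We need it over~$\Z$, and include the proof.

\begin{lemma}\label{commute}
If $W_1\oplus W_2$ and $W'_1\oplus W'_2$ are splittings of~$R$, then $(W_1\cap W_1')\oplus(W_1\cap W_2')$ is a splitting of~$R_1$.
\end{lemma}
\begin{proof}
Let $\delta$ be the derivation of $R$ which multiplies $(R_1')^{2k}\otimes R_2'$ by~$k$. On $R^2$ it is the projection onto $W_1'$ along~$W_2'$. Take a nonzero $w\in W_1$, write $\delta w=u_1+u_2$ with $u_a\in W_a$, and let $k$ be minimal with $w^k=0$. Then
\[
  0=\delta(w^k)=kw^{k-1}u_1+kw^{k-1}u_2.
\]
The two terms lie in different summands of $R_1\otimes R_2$, so $w^{k-1}\otimes u_2=0$ and $u_2=0$. Thus $\delta$ preserves $W_1$, which gives $W_1=(W_1\cap W_1')\oplus(W_1\cap W_2')$. The subrings generated by these summands are contained in $R_1'$ and $R_2'$ respectively. All groups involved are free, so the tensor product of the two subrings embeds in $R_1'\otimes R_2'=R$. Its image is~$R_1$.
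\end{proof}

Splitting $R$ as long as possible, we obtain decompositions $R^2=\bigoplus_{\alpha\in\sA}W_\alpha$ and $R=\bigotimes_{\alpha\in\sA}R_\alpha$ in which $W_\alpha\ne0$ and no $R_\alpha$ has a nontrivial splitting. We call the $W_\alpha$ the \emph{blocks} of~$R$. By Lemma~\ref{commute}, each block lies in one of the two summands of any splitting. This proves the following.

\begin{corollary}\label{blocks}
The blocks are uniquely determined, and every splitting is obtained by dividing them into two groups. An isomorphism of standard rings maps blocks onto blocks. The blocks of $R\otimes R'$ are those of $R$ together with those of~$R'$.
\end{corollary}

For $B\subset\sA$ we denote by $\eps_B$ the ring endomorphism of $R$ which is the identity on the blocks in $B$ and zero on the other blocks. We have $\eps_B\eps_C=\eps_{B\cap C}$.

\section{The unique decomposition problem}

\begin{definition}
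A toric manifold of positive dimension is \emph{smoothly indecomposable} if it is not diffeomorphic to a product of two toric manifolds of positive dimension. It is \emph{homotopy indecomposable} if it is not homotopy equivalent to such a product.
\end{definition}

Decompositions into indecomposable factors of either kind exist by induction on dimension.

\begin{problem}[Masuda~\cite{masu}]\label{problem}
Suppose that $X_1\times\cdots\times X_k$ is diffeomorphic to $Y_1\times\cdots\times Y_l$, where all factors are smoothly indecomposable toric manifolds. Is it true that $k=l$ and that, after renumbering, $X_i$ is diffeomorphic to $Y_i$ for all~$i$?
\end{problem}

\begin{example}\label{hirz}
The Hirzebruch surface $\mathbb F_{2a}$ is diffeomorphic to $\C P^1\times\C P^1$. Its cohomology ring is $\Z[x,y]/(x^2,y^2)$, with blocks $\Z x$ and~$\Z y$. The invariant divisors have classes $x$, $x$, $y+ax$, $y-ax$, and the two relations $g_P$ are $x^2$ and $y^2-a^2x^2$. For $a\ne0$ the fan is not a product, and the second relation involves both blocks. Note that both missing faces are isolated.
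\end{example}

\begin{remark}
In Problem~\ref{problem} it is essential that the factors are toric. Donaldson~\cite{dona} found a complex surface which is homeomorphic but not diffeomorphic to $\C P^2$ blown up nine times, and the latter can be chosen toric. The products of these two surfaces with $\C P^1$ are diffeomorphic by~\cite{jupp}. We shall see that no such restriction on the factors is needed in the homotopy category.
\end{remark}

\section{Missing faces and splittings}\label{missing}
In this section we fix a toric manifold $X$ and a splitting $H^2(X)=W_1\oplus W_2$ of $R=H^*(X)$. The key statement is Proposition~\ref{types}.

Put $S_a=\Sym W_a$ and $I_a=I\cap S_a$ for $a=1,2$. Then $R_a=S_a/I_a$, and $I$ is generated by $I_1$ and~$I_2$. Let $\eps_a\colon S\to S_a\subset S$ be the ring homomorphism which is the identity on $W_a$ and zero on the other summand. It maps $I$ onto $I_a$, so it induces endomorphisms of $R$ and of~$M$. We denote the first again by $\eps_a$, and the second by~$\pi_a$. We have $\pi_1+\pi_2=\id$ and $\pi_1\pi_2=0$. Therefore
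\[
  M=M_1\oplus M_2,\qquad M_a=\pi_aM\cong I_a/(\m\cap S_a)I_a.
\]
Dually, each $\beta\in H_2(X)$ is a sum $\beta^1+\beta^2$, where $\beta^1$ annihilates $W_2$ and $\beta^2$ annihilates~$W_1$. Then $(\eps_af)(\beta)=f(\beta^a)$ for $f\in S$.

\begin{lemma}\label{overlap}
If $P$ and $Q$ are different missing faces with a common vertex, then $e_P$ and $e_Q$ both lie in $M_1$ or both lie in~$M_2$.
\end{lemma}
\begin{proof}
The group $M$ is free, so we may work over~$\Q$. The Koszul complex of $R$ is the tensor product of those of $R_1$ and~$R_2$. Hence
\[
  \Tor^S(R,\Q)=\Tor^{S_1}(R_1,\Q)\otimes\Tor^{S_2}(R_2,\Q)
\]
as graded algebras, and $\Tor_2$ has $M_1\otimes M_2\otimes\Q$ as a direct summand. Write $e_P=u_1+u_2$ and $e_Q=w_1+w_2$ with $u_a,w_a\in M_a$. By Proposition~\ref{tor} we have $e_Pe_Q=0$. Taking the component in this summand gives
\[
  u_1\otimes w_2=w_1\otimes u_2.
\]
If $u_1$ and $u_2$ are both nonzero, it follows that $w_1=\lambda u_1$ and $w_2=\lambda u_2$ for some $\lambda\in\Q$. This is impossible, as $e_P$ and $e_Q$ are linearly independent. So exactly one of $u_1,u_2$ vanishes, and the same equation shows that the corresponding $w_a$ vanishes too.
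\end{proof}

By Example~\ref{hirz}, the class of an isolated missing face may lie in neither summand. For these classes we prove a weaker statement.

\begin{lemma}\label{triangular}
The missing faces can be ordered so that, for every $P$, the element $\pi_1e_P$ is a linear combination of $e_P$ and of classes $e_Q$ with $Q$ preceding~$P$.
\end{lemma}
\begin{proof}
We put the non-isolated missing faces first. For them $\pi_1e_P$ is $e_P$ or $0$, by Lemma~\ref{overlap}. It remains to order the isolated missing faces $P_1,\ldots,P_h$.

Fix a maximal simplex~$\sigma$. It omits exactly one vertex $p_j$ of each~$P_j$. Let $\beta_j\in H_2(X)$ be the relation expressing $v_{p_j}$ in the basis given by~$\sigma$. It is supported on $\sigma\cup\{p_j\}$, and we normalise it by $D_{p_j}(\beta_j)=1$. For $i\in P_j\setminus\{p_j\}$, replacing $i$ by $p_j$ in $\sigma$ gives an adjacent maximal simplex, so $D_i(\beta_j)=1$ as well. The only missing face contained in $\sigma\cup\{p_j\}$ is~$P_j$. Therefore
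\begin{equation}\label{dual}
  g_{P_j}(\beta_j)=1,\qquad g_Q(\beta_j)=0\quad\text{for }Q\ne P_j.
\end{equation}

Let $k=|P_j|$. By~\eqref{dual}, elements of $I$ of degree less than $k$ vanish at~$\beta_j$. For $f\in I$ of degree $k$, the number $f(\beta_j)$ is the coefficient of $e_{P_j}$ in the class of~$f$. If $f\in I_1$ has degree $d<k$, then
\[
  f(s\beta_j^1+t\beta_j^2)=s^df(\beta_j)=0
\]
for all $s$ and $t$, and similarly for~$I_2$. It follows that every element of $\m I$ of degree $k$ vanishes at all points $s\beta_j^1+t\beta_j^2$.

Suppose that $l\ne j$ and that $e_{P_j}$ occurs in $\pi_1e_{P_l}$ with a coefficient $c\ne0$. Then $|P_l|=k$. Put $g=g_{P_l}$. We have $(\eps_1g)(\beta_j)=c$ and $g(\beta_j)=0$, while $g-\eps_1g-\eps_2g$ lies in $\m I$. Hence
\[
  \prod_{i\in P_l}\bigl(D_i(\beta_j^1)\,s+D_i(\beta_j^2)\,t\bigr)=c\,(s^k-t^k).
\]
The left hand side is a product of real linear forms, so $k=2$. One of the two factors is then a nonzero multiple of $s+t$, and does not vanish at $s=t=1$. Thus $D_i(\beta_j)\ne0$ for some $i\in P_l$. This $i$ is not $p_l$, because $p_l\notin\sigma\cup\{p_j\}$.

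So only the isolated missing faces with two elements matter. Write them as $P_j=\{p_j,q_j\}$, and consider the matrix $C$ with entries $c_{lj}=D_{q_l}(\beta_j)$. It suffices to order the indices so that $j$ precedes $l$ whenever $j\ne l$ and $c_{lj}\ne0$. We use the standard argument for Bott towers (see~\cite{ma-pa}).

For any set $T$ of indices, replace $q_j$ by $p_j$ in $\sigma$ for all $j\in T$, one at a time. Each step passes to an adjacent cone and reverses the orientation of the basis. So the determinant of the final basis with respect to the initial one is $(-1)^{|T|}$. It also equals $\det(-C_T)$, where $C_T$ is the principal submatrix on~$T$. Hence all principal minors of $C$ are equal to~$1$. Suppose the directed graph of nonzero off-diagonal entries has a cycle. A shortest cycle has no chords, so its principal minor is $1\pm c'$, where $c'\ne0$ is the product of the entries along the cycle. This is a contradiction. The graph is therefore acyclic, and the required order exists.
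\end{proof}

\begin{proposition}\label{types}
There is a partition $[m]=J_1\sqcup J_2$ such that
\begin{itemize}
\item[(a)] every missing face lies in $J_1$ or in~$J_2$;
\item[(b)] the ideal $I_a\subset S_a$ is generated by the products $\prod_{i\in P}\eps_aD_i$ over the missing faces $P\subset J_a$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{triangular}, the matrices of $\pi_1$ and $\pi_2=\id-\pi_1$ are triangular. They are idempotent, so for each $P$ one of the two diagonal entries is $1$ and the other is~$0$. We say that $P$ has \emph{type} $a$ if the entry of $\pi_a$ is~$1$. Let $J_a$ be the union of the missing faces of type~$a$. These sets cover $[m]$, and they are disjoint by Lemma~\ref{overlap}. This proves~(a).

If $P$ is not of type $a$, then $\pi_ae_P$ is an integer combination of the $e_Q$ with $Q$ preceding~$P$. Applying $\pi_a$ again, we see that it is the same combination of the~$\pi_ae_Q$. By induction along the order, the group $M_a$ is generated by the elements $\pi_ae_P$ with $P$ of type~$a$. Now (b) follows by induction on degree.
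\end{proof}

We shall also use the following variant of a standard computation in toric cohomology.

\begin{lemma}\label{basis}
Let $\mathcal L$ be the complex of a toric manifold of dimension~$d$, with vertex set~$J$. Let $W$ be a lattice, and let $w_i\in W$ for $i\in J$. Denote by $A$ the quotient of $\Sym W$ by the products $\prod_{i\in P}w_i$ over the missing faces of~$\mathcal L$. Assume that $A$ is a finitely generated abelian group.
\begin{itemize}
\item[(a)] For each maximal simplex $\sigma$, the elements $w_i$ with $i\notin\sigma$ generate~$W$.
\item[(b)] If $\rank W=|J|-d$, then $A$ vanishes in degrees above $d$, and its degree $d$ part is generated by $\prod_{i\in\sigma}w_i$ for any one maximal simplex~$\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Otherwise these elements are killed by a nonzero homomorphism $W\to\Z/p$ for some prime~$p$. It extends to a surjection $\Sym W\to(\Z/p)[x]$. Every missing face has a vertex outside $\sigma$, so the surjection factors through~$A$. This contradicts finite generation.

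(b) By (a), the elements $w_i$ with $i\notin\sigma$ now form a basis. Consider a monomial in the $w_i$ which has a repeated factor and whose support lies in a maximal simplex~$\sigma$. Expressing one copy of that factor in this basis, we obtain a combination of monomials with larger support. So $A$ is spanned by the products $w_\tau=\prod_{i\in\tau}w_i$ with $\tau\in\mathcal L$.

Let $\sigma=\tau\cup\{i\}$ and $\sigma'=\tau\cup\{i'\}$ be adjacent. Comparing their bases, we see that $w_{i'}$ equals $\pm w_i$ plus a combination of the $w_l$ with $l\notin\sigma\cup\sigma'$. For such $l$ we have $w_\tau w_l=0$, so $w_{\sigma'}=\pm w_\sigma$. Passing along chains of adjacent simplices finishes the proof.
\end{proof}

\section{Main results}

\begin{theorem}\label{faces}
Let $X$ be a toric manifold, and let $H^*(X)=R_1\otimes R_2$ be a splitting. Then $\sK_X$ is a join $\sK_1*\sK_2$ such that, for any maximal simplices $\sigma_1\in\sK_1$ and $\sigma_2\in\sK_2$, the restriction maps
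\[
  R_1\to H^*(V(\sigma_2)),\qquad R_2\to H^*(V(\sigma_1))
\]
are isomorphisms.
\end{theorem}
\begin{proof}
Take the partition of Proposition~\ref{types}, and let $\sK_a$ be the full subcomplex on~$J_a$. By part~(a) of that proposition, $\sK_X=\sK_1*\sK_2$. So $\sK_1$ is the complex of $Y=V(\sigma_2)$, and $\sK_2$ is that of $V(\sigma_1)$. Put $n_a=|\sigma_a|$.

By Proposition~\ref{types}~(b), Lemma~\ref{basis} applies to $R_a$ with $w_i=\eps_aD_i$. It gives $\rank W_a\le|J_a|-n_a$. The sum of these two inequalities is the equality $\rank H^2(X)=m-n$, so both are equalities. Hence $R_a$ vanishes in degrees above $n_a$, and its degree $n_a$ part is generated by
\[
  u_a=\prod_{i\in\sigma_a}\eps_aD_i .
\]
It follows that $u_1u_2$ generates $H^{2n}(X)$. The Poincar\'e pairing of $X$ is then the tensor product of the multiplication pairings $R_a\times R_a\to\Z u_a$. In particular, these pairings are unimodular.

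Since $u_1W_1=0$, we have
\[
  \int_Yu_1=\int_Xu_1\prod_{i\in\sigma_2}D_i=\int_Xu_1u_2=\pm1.
\]
So the restriction $R_1\to H^*(Y)$ preserves the pairings up to sign. It is therefore injective, and its image is a direct summand. Both $W_1$ and $H^2(Y)$ have rank $|J_1|-n_1$, so the image contains $H^2(Y)$, which generates $H^*(Y)$. The argument for $R_2$ is the same.
\end{proof}

Now we pass from rings to homotopy types. By the blocks of a toric manifold we mean those of its cohomology ring.

\begin{lemma}\label{homsplit}
Let $X$ be a toric manifold.
\begin{itemize}
\item[(a)] If $X\simeq T_1\times T_2$, then each space $T_a$ is homotopy equivalent to an invariant submanifold of~$X$.
\item[(b)] Suppose that $H^*(X)$ has a nontrivial splitting such that both $\eps_1$ and $\eps_2$ are induced by maps $X\to X$. Then $X$ is not homotopy indecomposable.
\end{itemize}
\end{lemma}
\begin{proof}
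(a) Each $T_a$ is a homotopy retract of~$X$. So it is simply connected, its homology is free of finite rank, and its cohomology ring is standard. The K\"unneth formula gives a splitting with $R_a=H^*(T_a)$. By Theorem~\ref{faces}, the composite $V(\sigma_2)\to X\to T_1$ is an isomorphism in cohomology, and hence in homology. It is a homotopy equivalence by Whitehead's theorem. The same holds for~$T_2$.

(b) Let $f_a$ induce $\eps_a$, and let $T_a$ be the mapping telescope of~$f_a$. This space is simply connected. As $(f_a)_*$ is idempotent, the natural map $X\to T_a$ identifies $H_*(T_a)$ with $H_*(X)/\ker(f_a)_*$. Dually, it identifies $H^*(T_a)$ with the image $R_a$ of~$\eps_a$. So $X\to T_1\times T_2$ is a homotopy equivalence. By (a), the spaces $T_a$ are homotopy equivalent to toric manifolds, and these have positive dimension.
\end{proof}

\begin{theorem}\label{unique}
Every toric manifold $X$ of positive dimension is homotopy equivalent to a product $X_1\times\cdots\times X_k$ of homotopy indecomposable invariant submanifolds. If $X\simeq Y_1\times\cdots\times Y_l$, where no $Y_j$ is contractible or homotopy equivalent to a product of two non-contractible spaces, then $k=l$ and $X_i\simeq Y_i$ after renumbering.

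In particular, the decomposition into homotopy indecomposable toric manifolds is unique up to homotopy equivalence.
\end{theorem}
\begin{proof}
The existence follows from Lemma~\ref{homsplit}~(a) by induction on dimension. By the same lemma, a homotopy indecomposable toric manifold is not equivalent to a product of two non-contractible spaces, and we may assume that the $Y_j$ are homotopy indecomposable toric manifolds.

By Corollary~\ref{blocks}, the two decompositions define partitions $B_1\sqcup\cdots\sqcup B_k$ and $C_1\sqcup\cdots\sqcup C_l$ of the set of blocks of~$X$. Projection onto $Y_j$ followed by inclusion is a self-map of $X$ inducing~$\eps_{C_j}$. The product of the remaining factors gives a self-map inducing $\eps_{C}$, where $C$ is the complement of~$C_j$. Compose these two maps with the inclusion of $X_i$ and the projection onto it. We obtain self-maps of $X_i$ which induce $\eps_{B_i\cap C_j}$ and $\eps_{B_i\setminus C_j}$. By Lemma~\ref{homsplit}~(b), one of the sets $B_i\cap C_j$ and $B_i\setminus C_j$ is empty.

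So the first partition refines the second, and by symmetry they coincide. If $B_i=C_j$, then the composite $X_i\to X\to Y_j$ is an isomorphism in cohomology, hence a homotopy equivalence.
\end{proof}

Our last main result is on cancellation. A homotopy equivalence $f\colon X\to X'$ of smooth manifolds is \emph{tangential} if $f^*TX'$ is stably isomorphic to~$TX$ as a real bundle.

\begin{theorem}\label{cancel}
Let $X$ and $X'$ be toric manifolds, let $Z$ be a connected finite complex, and let $F\colon X\times Z\to X'\times Z$ be a homotopy equivalence. Then there is a homotopy equivalence $f\colon X\to X'$.

Suppose in addition that $Z$ is a toric manifold. If $F$ is a homeomorphism, then $f$ can be chosen to preserve the Pontryagin classes. If $F$ is a diffeomorphism, then $f$ can be chosen tangential.
\end{theorem}
\begin{proof}
We take cohomology modulo torsion. The subring of $H^*(Z)$ generated by $H^2(Z)$ is standard. Let $\sA$, $\sA'$ and $\mathcal B$ be the sets of blocks of $X$, of $X'$ and of this subring. By Corollary~\ref{blocks}, there is a bijection $\theta\colon\sA'\sqcup\mathcal B\to\sA\sqcup\mathcal B$ with $F^*W_\alpha=W_{\theta\alpha}$. Let $g_0\colon X\to Z$ be constant, and define $f_k\colon X\to X'$ and $g_{k+1}\colon X\to Z$ recursively by
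\begin{equation}\label{feedback}
  \bigl(f_k(x),g_{k+1}(x)\bigr)=F\bigl(x,g_k(x)\bigr).
\end{equation}
For $w\in W_\alpha$ with $\alpha\in\sA'\sqcup\mathcal B$ we then have
\[
  (f_k,g_{k+1})^*w=\begin{cases}F^*w&\text{if }\theta\alpha\in\sA,\\ g_k^*F^*w&\text{if }\theta\alpha\in\mathcal B.\end{cases}
\]

Fix $k\ge|\mathcal B|$, and follow the sequence $\theta\alpha,\theta^2\alpha,\ldots$ as long as it stays in~$\mathcal B$. If $\alpha\in\sA'$, it has no repetitions, since $\theta$ is injective. So it reaches $\sA$ after $e\le|\mathcal B|+1$ steps, and $f_k^*w=(F^*)^ew$. The resulting map $\sA'\to\sA$ is injective, hence bijective. Thus $f_k^*$ is an isomorphism on $H^2$, and so it is surjective in all degrees. The groups $H^*(X)$ and $H^*(X')$ have the same rank by the K\"unneth formula. Therefore $f=f_k$ is a homotopy equivalence.

If $\alpha\in\mathcal B$, the sequence either reaches $\sA$ after $e\le|\mathcal B|$ steps or stays in $\mathcal B$ forever. Accordingly, both $g_k^*w$ and $g_{k+1}^*w$ are equal to $(F^*)^ew$ or to~$0$. So $g_k^*=g_{k+1}^*$ on $H^2(Z)$. When $Z$ is toric, it follows that $g_k^*TZ$ and $g_{k+1}^*TZ$ are stably isomorphic. If $F$ is a diffeomorphism, then~\eqref{feedback} gives
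\[
  f^*TX'\oplus g_{k+1}^*TZ\cong TX\oplus g_k^*TZ,
\]
so $f$ is tangential. If $F$ is a homeomorphism, the corresponding equality of total Pontryagin classes holds by Novikov's theorem~\cite{novi65} and the absence of torsion. We cancel the invertible class $g_k^*p(Z)$ from it.
\end{proof}

\section{Smooth decompositions and related problems}
We return to Problem~\ref{problem}, starting with what holds for arbitrary factors.

\begin{theorem}\label{finite}
If toric manifolds $X_1$ and $Y_1$ are factors in two smooth toric decompositions of $X$ and correspond to the same set of blocks, then they are tangentially homotopy equivalent. A toric manifold has only finitely many decompositions into toric manifolds of positive dimension, up to diffeomorphism of the factors.
\end{theorem}
\begin{proof}
Write $X\cong X_1\times X'\cong Y_1\times Y'$, and let $(f,g)\colon X_1\to Y_1\times Y'$ be the inclusion. Then $f$ is an isomorphism in cohomology, and $g^*$ vanishes on $H^2(Y')$. So $g^*TY'$ is stably trivial, and $f$ is a tangential homotopy equivalence.

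In real dimensions $\ge5$, the closed manifolds tangentially homotopy equivalent to a given simply connected one fall into finitely many diffeomorphism types~\cite{novi64}. Toric manifolds of dimension at most $2$ are determined by their cohomology rings, see the proof of Lemma~\ref{rigid} below. Finally, there are only finitely many sets of blocks.
\end{proof}

A \emph{Bott manifold} is the total space of an iterated $\C P^1$-bundle over a point in which each stage is the projectivisation of a sum of two line bundles. A toric manifold is a Bott manifold if and only if its missing faces are pairwise disjoint and have two elements each~\cite{ma-pa}. By Proposition~\ref{tor}, this happens if and only if $M$ is concentrated in degree $2$ and has rank $n=\rank H^2$. So the property depends only on the cohomology ring.

We denote by $\mathcal C$ the class of toric manifolds which have dimension at most~$3$, or have Picard number at most~$2$, or are Bott manifolds. The following lemma collects known classification results.

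\begin{lemma}\label{rigid}
Let $X\in\mathcal C$, and let $Y$ be a toric manifold with a graded ring isomorphism $H^*(Y)\cong H^*(X)$. If $\dim X=3$, assume that the isomorphism preserves~$p_1$. Then $Y$ is diffeomorphic to~$X$.
\end{lemma}
\begin{proof}
A toric surface is diffeomorphic to $\C P^1\times\C P^1$ or to a blow-up of $\C P^2$, and these are distinguished by their cohomology rings. A toric manifold of Picard number $1$ is a projective space. One of Picard number $2$ is the projectivisation of a sum of line bundles over a projective space~\cite{klei}, and such manifolds are determined up to diffeomorphism by their cohomology rings~\cite{c-m-s}. The same is true of Bott manifolds~\cite{c-h-j}.

By the theorem of Wall and Jupp~\cite{wall,jupp}, closed smooth simply connected $6$-manifolds with torsion-free homology and $H^3=0$ are diffeomorphic if there is a cohomology ring isomorphism preserving $p_1$ and~$w_2$. In our case the rings are generated by $H^2$. So any isomorphism commutes with Steenrod squares, and preserves $w_2$ by Wu's formula.
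\end{proof}

\begin{lemma}\label{smoothsplit}
Let $X\in\mathcal C$. Suppose that $H^*(X)$ has a nontrivial splitting for which the total Pontryagin class satisfies $p(X)=\eps_1p(X)\cdot\eps_2p(X)$. Then $X$ is not smoothly indecomposable.
\end{lemma}
\begin{proof}
Theorem~\ref{faces} gives an isomorphism $H^*(X)\cong H^*(Y_1\times Y_2)$, where $Y_1=V(\sigma_2)$ and $Y_2=V(\sigma_1)$. By Lemma~\ref{rigid}, we only need to check that it preserves $p_1$ when $\dim X=3$.

We may assume that $Y_1=\C P^1$. Then $J_1=\{i,j\}$ is a missing face, and $Y_2$ is the divisor $V(\{i\})$. By Lemma~\ref{basis}~(a), we can write $D_i=x+d$ and $D_j=\pm x+d'$, where $x$ generates $W_1$, $x^2=0$, and $d,d'\in W_2$. The relation $D_iD_j=0$ gives $d'=\mp d$ and $dd'=0$. Hence $d^2=0$ and $D_i^3=0$. It follows that
\[
  p_1(X)|_{Y_2}=p_1(Y_2)+D_i^2|_{Y_2}=p_1(Y_2).
\]
By the hypothesis, $p_1(X)$ lies in~$R_2$. So it is mapped to $p_1(Y_1\times Y_2)$.
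\end{proof}

\begin{theorem}\label{smooth}\
\begin{itemize}
\item[(a)] Let $X$, $X'$ and $Z$ be toric manifolds with $X\in\mathcal C$. If $X\times Z$ is homeomorphic to $X'\times Z$, then $X$ is diffeomorphic to~$X'$.
\item[(b)] Let $X_1\times\cdots\times X_k$ be homeomorphic to $Y_1\times\cdots\times Y_l$, where all factors are smoothly indecomposable and belong to~$\mathcal C$. Then $k=l$ and, after renumbering, $X_i$ is diffeomorphic to $Y_i$ for all~$i$.
\end{itemize}
\end{theorem}
\begin{proof}
Statement (a) follows from Theorem~\ref{cancel} and Lemma~\ref{rigid}.

To prove (b), identify the cohomology rings of the two products. By Novikov's theorem, they have the same total Pontryagin class~$p$. Let $B_i$ and $C_j$ be the sets of blocks of $X_i$ and~$Y_j$, and let $C$ be the complement of~$C_j$. We have $p=\eps_{C_j}p\cdot\eps_Cp$. Applying $\eps_{B_i}$, we obtain
\[
  p(X_i)=\eps_{B_i\cap C_j}p\cdot\eps_{B_i\setminus C_j}p .
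\]
By Lemma~\ref{smoothsplit}, one of the sets $B_i\cap C_j$ and $B_i\setminus C_j$ is empty. As in the proof of Theorem~\ref{unique}, the two partitions coincide. If $B_i=C_j$, then $X_i$ and $Y_j$ have the same cohomology ring and the same Pontryagin class $\eps_{B_i}p$. Now Lemma~\ref{rigid} applies.
\end{proof}

Theorem~\ref{smooth}~(b) puts a condition on both decompositions. In several cases this condition holds automatically. One of them relies on the next observation, which shows that the phenomenon of Example~\ref{hirz} is the only source of hidden splittings for flag complexes.

\begin{proposition}\label{flag}
Let $X$ be a toric manifold such that $\sK_X$ is flag and has no isolated missing faces. Then every splitting of $H^*(X)$ comes from a decomposition of the fan into a product. The hypothesis on $\sK_X$ depends only on the ring $H^*(X)$.
\end{proposition}
\begin{proof}
Let $\{i,j\}\subset J_a$ be a missing face. Its class lies in $M_a$ by Lemma~\ref{overlap}. As $\m I$ has no elements of degree~$2$, the product $D_iD_j$ lies in~$S_a$. Both factors are nonzero, so $D_i,D_j\in W_a$. Thus $D_i\in W_a$ for all $i\in J_a$. The lattice of relations among the $v_i$ is therefore the direct sum of its parts supported on $J_1$ and on~$J_2$. Together with $\sK_X=\sK_1*\sK_2$, this means that the fan is a product.

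The complex is flag if and only if $M$ is concentrated in degree~$2$. We claim that it has no isolated missing faces if and only if $M\otimes\Q$ is spanned by elements $e$ which satisfy $ee'=0$ for some $e'\in M\otimes\Q$ not proportional to~$e$. One implication follows from Proposition~\ref{tor}. For the other, let $P$ be isolated. Then $\sK_X$ is a join with the boundary of~$P$, and the $\Tor$-algebra is a tensor product with the exterior algebra on~$e_P$. So if $e_P$ occurs in $e$, then $ee'=0$ forces $e'$ to be proportional to~$e$.
\end{proof}

\begin{corollary}
The answer to Problem~\ref{problem} is affirmative whenever the product is diffeomorphic to one of the following:
\begin{itemize}
\item[(a)] a toric manifold of dimension at most~$4$;
\item[(b)] a toric manifold of Picard number at most~$3$;
\item[(c)] a Bott manifold;
\item[(d)] a product of toric surfaces and threefolds whose complexes are flag and have no isolated missing faces.
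\end{itemize}
\end{corollary}
\begin{proof}
If one of the decompositions has a single factor, there is nothing to prove. Otherwise we check that all factors lie in $\mathcal C$ and apply Theorem~\ref{smooth}~(b). This is clear in cases (a) and~(b). The conditions on missing faces in (c) and (d) depend only on the cohomology ring, and they pass from a join to its factors. This settles~(c). In case~(d), Proposition~\ref{flag} shows that a smoothly indecomposable factor has a single block. That block belongs to one of the given surfaces or threefolds, so the factor has dimension at most~$3$.
\end{proof}

By Theorem~\ref{finite}, two factors with the same blocks are always tangentially homotopy equivalent, but we do not know whether they are diffeomorphic. Nor do we know whether a toric manifold that is tangentially homotopy equivalent to a product must be diffeomorphic to one. These questions are the obstacles to extending Theorem~\ref{smooth} by the present method.

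\end{document}
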